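# The converse of the Monotonicity Principle in nonlinear backgrounds, and a Runge theorem for the p-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Monotonicity Principle says that a larger nonlinear conductivity has a larger average Dirichlet-to-Neumann map. In a background of $p$-Laplace type with $p\ne2$, its known converses recover only the convex hull of an anomaly. We prove a strict and local form of the principle that recovers the whole outer support. It holds in every dimension, uses voltages supported in an arbitrary boundary patch, and puts no growth condition on the anomaly. The main tool is a Runge approximation theorem for the $p$-Laplace equation, which we prove without unique continuation.

## 1. Introduction

Throughout, $n\ge2$, $1<p<\infty$, $p'=p/(p-1)$, and $\Omega\subset\mathbb R^n$ is a bounded Lipschitz domain. **In all our results $p\neq2$.**

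A *material* is a (Lebesgue $\otimes$ Borel)-measurable function $Q:\Omega\times\mathbb R^n\to[0,\infty]$ such that $Q(x,\cdot)$ is convex and lower semicontinuous and $Q(x,0)=0$. For $f\in C_c^\infty(\mathbb R^n)$ put
$$E_Q(f)=\inf\Big\{\int_\Omega Q(x,\nabla v)\,dx:\ v\in f+W_0^{1,1}(\Omega)\Big\}.$$
A conductivity $\sigma(x,s)$ corresponds to $Q(x,\xi)=\int_0^{|\xi|}\sigma(x,s)s\,ds$. A perfect insulator is $Q=0$, and a perfect conductor is $Q=\infty$ for $\xi\ne0$.

### Previous results

Corbo Esposito, Faella, Piscitelli, Prakash and Tamburrino [1] introduced the average Dirichlet-to-Neumann map $\overline\Lambda_\sigma(f)=\int_0^1\Lambda_\sigma(\alpha f)\,d\alpha$. Under growth and monotonicity assumptions on $\sigma$, they proved that $\langle\overline\Lambda_\sigma f,f\rangle=E_Q(f)$. Their main theorem is the Monotonicity Principle
$$\sigma_1\le\sigma_2\ \Longrightarrow\ \langle\overline\Lambda_{\sigma_1}f,f\rangle\le\langle\overline\Lambda_{\sigma_2}f,f\rangle\quad\text{for all }f.$$
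This was extended in [2] to piecewise growth exponents, perfect conductors and perfect insulators. We state everything in terms of $E_Q$, for which $Q_1\le Q_2\Rightarrow E_{Q_1}\le E_{Q_2}$ is immediate.

What the principle can reconstruct depends on its converse. The best results we know are the following.

* **Linear backgrounds.** The outer support of an anomaly is recovered. This is due to Harrach and Ullrich [3], using the localized potentials of [4]. Nonlinear anomalies are treated in [5].
* **The $p$-Laplace background, $p\ne2$.** Brander, Kar and Salo [6] and Brander, Harrach, Kar and Salo [7] recover the *convex hull* of a power-law anomaly from full boundary data. Perfectly conducting and insulating inclusions are studied in [8]. The existence of localized potentials is recorded as unknown in [7], and the Runge property in [8].
* **Asymptotically power-law backgrounds.** Piscitelli, Mottola and Tamburrino [9] (August 2026) obtain the outer support for $p=2$. For $p\ne2$ they obtain the *convex hull*, provided the anomaly has the same growth exponent $q=p$. They leave the case $p\ne2$, $q\ne p$ open.

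Smooth weights in the $p$-Laplace equation are determined by full boundary data: see [10] for $n=2$, and [11] for $n\ge3$, which also reports an independent proof by Colbrook. Those uniqueness theorems do not cover discontinuous or non-power-law anomalies.

### New results

Let $\mathcal O\subset\mathbb R^n$ be open. Call $\gamma:\mathcal O\to(0,\infty)$ *piecewise constant* if every point has arbitrarily small cylindrical neighbourhoods that are split by a Lipschitz graph into two connected open sets, on each of which $\gamma$ is constant. The two constants may coincide. The main case is $\gamma\equiv1$.

**Theorem 1 (strict local Monotonicity Principle).** *Let $\mathcal O\subset\mathbb R^n$ be a connected open set not contained in $\overline\Omega$. Let $\gamma$ be piecewise constant in $\mathcal O$, and put $O=\mathcal O\cap\Omega$. Suppose that the materials $Q_1,Q_2$ satisfy (a) or (b).*

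*(a) For a.e. $x\in O$ and all $\xi$,*
$$Q_1(x,\xi)\le\gamma(x)|\xi|^p/p\le Q_2(x,\xi),$$
*and $Q_1(x,\cdot)\neq Q_2(x,\cdot)$ on a subset of $O$ of positive measure.*

*(b) For some $s_*\in\{0,\infty\}$ there are measurable functions $\beta_1\le\gamma\le\beta_2$ on $O$, with $\beta_1,\beta_2$ not a.e. equal, such that a.e. in $O$*
$$\limsup_{|\xi|\to s_*}\frac{pQ_1(x,\xi)}{|\xi|^p}\le\beta_1(x),\qquad \liminf_{|\xi|\to s_*}\frac{pQ_2(x,\xi)}{|\xi|^p}\ge\beta_2(x).$$
*Moreover, for some $c,C>0$, we have $Q_1\le C|\xi|^p$ and $Q_2\ge c|\xi|^p$ for a.e. $x\in O$ and all $|\xi|$ in a fixed neighbourhood of $s_*$.*

*Then $E_{Q_1}(f)<E_{Q_2}(f)$ for some $f\in C_c^\infty(\mathcal O)$.*

Nothing is assumed about the two materials outside $\mathcal O$, not even an ordering. The set $\mathcal O$ may be a thin winding tube.

Fix a nonempty relatively open set $\Gamma\subset\partial\Omega$. Write $E\le_\Gamma E'$ if $E(f)\le E'(f)$ whenever $\operatorname{supp}f\cap\partial\Omega\subset\Gamma$. The *outer support* $D^\bullet$ of a compact set $D\subset\Omega$ consists of the points of $\Omega$ that cannot be joined to $\Gamma$ by a path in $(\Omega\cup\Gamma)\setminus D$. If $\partial\Omega$ is connected, it is $D$ with its cavities filled. Put $Q_0=|\xi|^p/p$.

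**Corollary 2 (converse of the principle).** *Let $Q_a\ge Q_b$ be materials. Let $E^T$ be the energy of the material equal to $Q_a$ on $T$ and to $Q_b$ elsewhere. Assume one of the following.*

* *$Q_b=Q_0$, and $Q_a(x,\cdot)\ne Q_0$ for a.e. $x$.*
* *For some $s_*\in\{0,\infty\}$ and $c>0$, we have $Q_b/Q_0\to1$ uniformly as $|\xi|\to s_*$, and $Q_a\ge(1+c)Q_0$ for $|\xi|$ near $s_*$.*

*Then for every open $T\subset\Omega$ and every compact $D\subset\Omega$,*
$$T\subset D\ \Longrightarrow\ E^T\le_\Gamma E^D\ \Longrightarrow\ T\subset D^\bullet .$$
*If $D=D^\bullet$, the three statements are equivalent. The same holds for $Q_a\le Q_b$, with $Q_a\le(1-c)Q_0$ in the second alternative and the energy inequality reversed.*

**Corollary 3 (exact reconstruction).** *Let $\partial\Omega$ be connected. Let $Q$ be a material, and suppose that the smallest closed set $D$ outside which $Q(x,\cdot)=Q_0$ a.e. is compact in $\Omega$. Assume that each point of $\partial D^\bullet$ has a neighbourhood in which either $Q\ge Q_0$ a.e. or $Q\le Q_0$ a.e. Let $E^{C,0}$ and $E^{C,\infty}$ be the energies of $Q_0$ with a perfect insulator, respectively a perfect conductor, placed on $C$. Then for every compact $C=C^\bullet\subset\Omega$,*
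$$D\subset C\iff E^{C,0}\le_\Gamma E_Q\le_\Gamma E^{C,\infty}.$$
*Thus $D^\bullet$ is the smallest such set $C$ that passes the test.*

Compared with [6, 7, 9], the outer support replaces the convex hull, one boundary patch suffices, and the restriction $q=p$ disappears. In the background $Q_0$, the anomaly may even differ from the background only in a bounded range of field strengths.

We also obtain a nonlinear analogue, with local data, of the piecewise constant case of the Kohn–Vogelius theorem [12].

**Corollary 4.** *Let $\gamma_1,\gamma_2$ be positive functions on $\mathbb R^n$, each constant on the cells of some finite hyperplane arrangement. If $E_{\gamma_1Q_0}(f)=E_{\gamma_2Q_0}(f)$ whenever $\operatorname{supp}f\cap\partial\Omega\subset\Gamma$, then $\gamma_1=\gamma_2$ a.e. in $\Omega$.*

Put $A(\xi)=|\xi|^{p-2}\xi$ and $\Delta_pu=\operatorname{div}A(\nabla u)$. A *solution* is a function $u\in W^{1,p}_{\rm loc}$ with $\operatorname{div}(\gamma A(\nabla u))=0$. The results above rest on the following theorem.

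**Theorem 5 (Runge theorem).** *Let $\gamma$ be piecewise constant in an open set $\mathcal O\subset\mathbb R^n$. Let $K\subset\mathcal O$ be compact, and suppose that no component of $\mathcal O\setminus K$ is relatively compact in $\mathcal O$. If $u$ is a solution near $K$, then there are solutions $u_j$ in $\mathcal O$ with $u_j\to u$ uniformly on $K$ and $\nabla u_j\to\nabla u$ in $L^p(K)$.*

In particular, a $p$-harmonic function near a compact set with connected complement is a uniform limit there of entire $p$-harmonic functions. Approximating $0$ on one part of $K$ and a steep affine function on another gives localized potentials. For piecewise constant backgrounds, this answers the questions in [7, 8].

### Method

We move singularities along chains of balls, as in Runge's classical argument. To shrink a singular ball, we add a $p$-harmonic function $U$ that is negligible outside the ball and grows exponentially inside it. The equation linearized at $U$ has conductivity of size $|\nabla U|^{p-2}$, so for $p\ne2$ it has a strong radial drift. This drift carries prescribed voltages ($p>2$) or prescribed currents ($p<2$) to the surface of the ball.

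Using a large auxiliary solution to gain control is in the spirit of Coron's return method [13]. Our $U$ is a separable solution of the kind studied by Krol' and Tolksdorf (see [14]), and a spherical analogue of Wolff's solutions [15]. A flat counterpart of the change of variables in §3.2 appears in [11, §2].

## 2. Standard facts

Here $\gamma$ is measurable and bounded between positive constants. On any bounded open set, the Dirichlet problem for $-\operatorname{div}(\gamma A(\nabla u))=g$ is solvable for $W^{1,p}$ boundary data and $g\in W^{-1,p'}$. We use three further facts.

**(F1)** We have $(A(X+Y)-A(X))\cdot Y\ge0$ pointwise, and
$$\int(A(X+Y)-A(X))\cdot Y\ \ge\ c\,\|Y\|_p^{\max(p,2)}\,(\|X\|_p+\|Y\|_p)^{\min(p-2,0)}.$$
This follows from the usual vector inequality and Hölder's inequality. Hence, if $\|X\|_p$ stays bounded and the left side is at most $\varepsilon\|Y\|_p$, then $\|Y\|_p\to0$ as $\varepsilon\to0$.

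**(F2)** If solutions in an open set converge in $L^p$ to a solution, then they converge locally uniformly and in $W^{1,p}_{\rm loc}$. The first assertion follows from the interior Hölder estimate [16, Ch. 3 and 6]. For the second, test the difference of the equations with a cutoff times the difference of the solutions, and use Caccioppoli's inequality and (F1).

**(F3)** Let $V_1,V_2$ be open. Suppose that $\varphi$ is the limit in $W^{1,p}(V_1)$ both of functions $\varphi_j\in C_c^\infty(V_1)$ and of functions $\psi_j\in C_c^\infty(V_2)$. Then $\varphi\in W_0^{1,p}(V_1\cap V_2)$. Indeed, $\min((\varphi_j)_+,(\psi_j)_+)$ has compact support in $V_1\cap V_2$ and converges to $\varphi_+$. The negative part is treated in the same way.

## 3. Shrinking a singular ball to a diameter

**Proposition 6.** *Let $G$ be a bounded open set, and let $\gamma$ be measurable and bounded between positive constants on $G$. Let $B$ be an open ball such that $\gamma$ is constant on $G\cap B$ and some closed diameter of $B$ is disjoint from $\overline G$. Put $G_+=G\setminus\overline B$. If $u\in W^{1,p}(\mathbb R^n)$ is a solution in $G_+$, then $u$ is a limit in $L^p(G_+)$ of functions in $W^{1,p}(\mathbb R^n)$ that are solutions in $G$.*

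We may assume that $B$ is the unit ball, that the diameter lies on the first axis, and that $\gamma=1$ on $G\cap B$. Put $S=\partial B$ and write
$$x=r(\cos\theta,\ y\sin\theta),\qquad y\in\mathbb S^{n-2}.$$
For $n=2$ we have $y=\pm1$, and all $y$-derivatives are absent. Choose $d\in(0,1)$ so that $\overline G\cap\{r\le1+d\}$ lies in the interior of
$$\Sigma=\{d\le r\le2,\ d\le\theta\le\pi-d\}.$$
Let $\tau$ be a large parameter, and put
$$L=\log\tau,\qquad \Sigma_\tau=\Sigma\cap\{r\le1+1/\tau\}.$$
All $O(\cdot)$ and $o(\cdot)$ estimates refer to $\tau\to\infty$ and are uniform on the part of $\Sigma$ under consideration.

### 3.1. The auxiliary solution

Set
$$\nu=\cos^2\alpha+(p-1)\sin^2\alpha,\qquad \omega=(n-p)\cos\alpha+(n-2)\cot\theta\,\sin\alpha.$$
Let $\alpha(\theta),\ell(\theta)$ solve
$$\alpha'=\frac{(p-1)\tau-\omega\cos\alpha}{\nu},\qquad \ell'=\frac{(p-2)\tau\sin\alpha\cos\alpha-\omega\sin\alpha}{\nu},\tag{1}$$
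with $\alpha(\pi/2)=\ell(\pi/2)=0$. The right sides are bounded on compact $\theta$-intervals, so the solution exists on $(0,\pi)$. From (1),
$$\ell'\cos\alpha-\alpha'\sin\alpha=-\tau\sin\alpha,\qquad (p-1)\ell'\sin\alpha+\alpha'\cos\alpha=(p-1)\tau\cos\alpha-\omega.$$

Define
$$U=-\frac L\tau\,r^{-\tau}e^{\ell}\cos\alpha .$$
The first identity gives
$$\nabla U=\rho\,(\cos\alpha\;e_r+\sin\alpha\;e_\theta),\qquad \rho=L\,r^{-\tau-1}e^\ell .$$
The second gives
$$\Delta_pU=\frac{\rho^{p-1}}r\big[(p-1)\ell'\sin\alpha+\alpha'\cos\alpha-(p-1)\tau\cos\alpha+\omega\big]=0.$$

Next define
$$h(\theta)=\int_{\pi/2}^\theta\frac{(p-2)\sin\alpha\cos\alpha}{\nu},\qquad \eta(\theta)=\frac\pi2+\int_{\pi/2}^\theta\frac p{2\nu},\qquad t=-\log r+h(\theta).$$
By (1), $1/\nu=\alpha'/((p-1)\tau)+O(1/\tau)$. Hence $\int_{\pi/2}^\theta F(\alpha)/\nu=O(1/\tau)$ for every continuous periodic $F$ of mean zero. Apply this to $\sin\alpha\cos\alpha$ and to $p/2-\nu$. Together with (1), this gives
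$$h=O(1/\tau),\qquad \eta-\theta=O(1/\tau),\qquad \ell'-\tau h'=O(1),\qquad \ell=O(1).\tag{2}$$
Therefore, on $\Sigma$,
$$\rho\asymp Le^{\tau t},\qquad |\nabla^2U|\le C\tau\rho .\tag{3}$$
The functions $t$ and $\eta$ have first derivatives $O(1)$ and second derivatives $O(\tau)$ in $x$. On $\Sigma_\tau$ we have $-C/\tau\le t\le C$.

### 3.2. Linearization at $U$

Let $a(\xi)=I+(p-2)\,\xi\otimes\xi/|\xi|^2$. In the frame $(e_r,e_\theta)$, the matrix $a=a(\nabla U)$ has $a_{\theta\theta}=\nu$, $a_{r\theta}=\nu h'$ and determinant $p-1$. It is the identity in the remaining directions.

In the coordinates $(t,\eta,y)$ we have $r\partial_r=-\partial_t$ and $\partial_\theta=h'\partial_t+\frac p{2\nu}\partial_\eta$. Thus
$$a\nabla w\cdot\nabla w=\frac1{r^2\nu}\Big[(p-1)w_t^2+\frac{p^2}4w_\eta^2+\frac{\nu|\nabla_yw|^2}{\sin^2\theta}\Big],\tag{4}$$
$$a\nabla w\cdot e_r=\frac1r\Big[-\frac{p-1}\nu w_t+\frac p2h'w_\eta\Big].\tag{5}$$
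The volume element is $dx=\frac{2\nu}p\,r^n\sin^{n-2}\theta\,dt\,d\eta\,dy$. Also,
$$\rho^{p-2}r^{n-2}\sin^{n-2}\theta=L^{p-2}e^{\kappa t}m,$$
where
$$\kappa=(p-2)(\tau+1)-(n-2),\qquad m=e^{(p-2)\ell-\kappa h}\sin^{n-2}\theta .$$
By (2), $\partial_\eta\log m=O(1)$. Computing the Euler–Lagrange operator of $\int\rho^{p-2}a\nabla w\cdot\nabla w\,dx$ from (4), we get
$$\operatorname{div}(\rho^{p-2}a\nabla w)=\frac{\rho^{p-2}}{r^2\nu}\,\mathcal Lw,\qquad \mathcal Lw=(p-1)(w_{tt}+\kappa w_t)+\mathcal Tw,$$
where
$$\mathcal Tw=\frac{p^2}4\big(w_{\eta\eta}+(\partial_\eta\log m)\,w_\eta\big)+\frac{\nu}{\sin^2\theta}\Delta_yw .$$
The coefficients of $\mathcal T$ are bounded uniformly in $\tau$.

Suppose that at some point
$$|\nabla w|\le M,\qquad |\nabla^2w|\le\tau M,\qquad M\le\rho/2.\tag{6}$$
Recall that $|\nabla v|^{2-p}\Delta_pv=a(\nabla v):\nabla^2v$, which vanishes for $v=U$. The remainder in its first-order Taylor expansion at $U$ is $O(M^2|\nabla^2U|/\rho^2+M|\nabla^2w|/\rho)$. By (3),
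$$r^2\nu\,|\nabla(U+w)|^{2-p}\Delta_p(U+w)=\mathcal Lw+O(\tau M^2/\rho).\tag{7}$$
Similarly, by (5), on $S\cap\Sigma$ we have
$$\big(A(\nabla U+\nabla w)-A(\nabla U)\big)\cdot e_r=\rho^{p-2}\Big[-\frac{p-1}\nu w_t+\frac p2h'w_\eta+O(M^2/\rho)\Big].\tag{8}$$

### 3.3. Barriers

On $S\cap\Sigma$ put $b_\tau=1$ if $p>2$, and $b_\tau=(p-1)e^{(p-2)\ell-\kappa h}/\nu$ if $p<2$. Put $b_\tau=1$ on the rest of $S$. By (2), $b_\tau$ lies between two fixed positive constants.

**Lemma 7.** *Let $g,q\in C^\infty(S)$. For large $\tau$ there are smooth functions $w^0,z$ on $\Sigma$ such that, with*
$$w^\pm=w^0\pm z,\qquad J^\pm=A(\nabla U+\nabla w^\pm)-A(\nabla U),$$
*the following hold.*

1. *$\nabla(U+w^\pm)\neq0$ and $\pm\operatorname{div}J^\pm\le0$ on $\Sigma_\tau$.*
2. *$\pm(J^\pm\cdot e_r-b_\tau q)\ge-o(1)$ on $S\cap\Sigma$.*
3. *$z\ge-o(1)$ on $\Sigma_\tau$.*
4. *On $\Sigma_\tau\setminus B$, we have $|w^0-g(x/r)|+|z|=O(L/\tau)$ and $|\nabla w^0|+|\nabla z|=O(L)$.*

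*Proof.* Write $g^\sharp=g(\cos\eta,y\sin\eta)$, and define $q^\sharp$ in the same way. Then
$$g^\sharp-g(x/r)=O(1/\tau),\quad \nabla g^\sharp=O(1),\quad \nabla^2g^\sharp=O(\tau),\quad \mathcal Tg^\sharp=O(1),$$
and likewise for $q^\sharp$. Note that $\operatorname{div}J^\pm=\Delta_p(U+w^\pm)$.

**Case $p>2$.** Here $\kappa\sim(p-2)\tau$ is positive. Put $\delta=L^{-1/2}$ and
$$w^0=g^\sharp,\qquad z=\frac N\kappa e^{-\kappa t}-\delta t,$$
where $N$ is a constant to be fixed. On $\Sigma_\tau$, condition (6) holds for $w^\pm$ with $M$ constant. Since $\mathcal Lz=-(p-1)\kappa\delta$, the right side of (7) is
$$\mp(p-1)\kappa\delta+O(1)+O(\tau/L).$$
The first term dominates, which proves property 1.

On $S\cap\Sigma$ we have $\kappa t=O(1)$. Hence (8) gives
$$\pm J^\pm\cdot e_r\ge\rho^{p-2}\big(cN-C-o(1)\big),$$
with $c,C>0$ independent of $N$ and $\tau$. Fix $N$ with $cN>C+1$. Since $\rho\asymp L$ there, the right side tends to $+\infty$. This proves property 2.

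**Case $p<2$.** Put $k=-\kappa\sim(2-p)\tau$, $\vartheta=2-p\in(0,1)$ and $\delta=L^{(1-p)/2}$. Define
$$w^0=g^\sharp-\frac{L^{2-p}}k\,e^{kt}q^\sharp,\qquad z=\frac{\delta L^{2-p}}k\big(e^{(k-1)t}+e^{\vartheta kt}\big).$$
On $\Sigma_\tau$, condition (6) holds for $w^\pm$ with $M=CL^{2-p}e^{kt}$. Indeed, $k<\tau$ and $t\ge-C/\tau$ give $M/\rho=O(L^{1-p})$.

We have $\mathcal Le^{\lambda t}=(p-1)\lambda(\lambda-k)e^{\lambda t}$. Therefore
$$-\mathcal Lz\ge c\,\delta L^{2-p}\big(e^{kt}+\tau e^{\vartheta kt}\big),\qquad \mathcal Lw^0=O\big(1+L^{2-p}e^{kt}/\tau\big).$$
Since $k/\tau\to\vartheta$ and $2\vartheta-1<\vartheta^2$, we have $2k-\tau\le\vartheta k$ for large $\tau$. Thus, on $\Sigma_\tau$,
$$\tau M^2/\rho\le C\tau L^{3-2p}e^{(2k-\tau)t}\le C\delta^2L^{2-p}\,\tau e^{\vartheta kt}.$$
Because $\delta\to0$ and $\delta\tau\to\infty$, both $\mathcal Lw^0$ and $\tau M^2/\rho$ are $o(-\mathcal Lz)$. Now (7) proves property 1.

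On $S\cap\Sigma$ we have $\rho=Le^\ell$ and $t=h$. In (8), the term $w^0_t$ contributes exactly $b_\tau q^\sharp$. The term $z_t$ contributes $O(\delta)$, the $\eta$-derivative contributes $O(L^{p-2})$, and the remainder contributes $O(L^{1-p})$. Hence $J^\pm\cdot e_r=b_\tau q+o(1)$, which proves property 2.

In both cases, properties 3 and 4 follow directly from the formulas, since $t$ is bounded on $\Sigma_\tau$ and $t=O(1/\tau)$ on $\Sigma_\tau\setminus B$. ∎

### 3.4. Proof of Proposition 6

Restrict $\tau$ to a sequence along which $b_\tau$ converges weak-$*$ in $L^\infty(S)$. The limit $b$ is bounded below by a positive constant.

**Step 1: approximating the Cauchy data.** Let $X$ be the closure in $W^{1,p}(\mathbb R^n\setminus\overline B)$ of the restrictions of functions in $C_c^\infty(G)$. Integration along rays shows that
$$\|\varphi\|:=\|\nabla\varphi\|_{L^p(G_+)}$$
is an equivalent norm on $X$. The trace map $X\to L^1(S)$ is compact, and traces vanish outside $\Sigma$.

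Define $F\in X^*$ by $F(\varphi)=\int_{G_+}\gamma A(\nabla u)\cdot\nabla\varphi$. Suppose $\varphi\in X$ satisfies $\int_Sbq\varphi=0$ for all $q\in C^\infty(S)$. Then its trace vanishes, so $\varphi\in W_0^{1,p}(G_+)$ by (F3). Hence $F(\varphi)=0$.

Fix $\varepsilon\in(0,1)$. Since $X$ is reflexive, the Hahn–Banach theorem now gives $q\in C^\infty(S)$ with
$$\Big|F(\varphi)+\int_Sbq\varphi\Big|\le\varepsilon\|\varphi\|\qquad(\varphi\in X).\tag{9}$$
Choose $\tilde u\in C_c^\infty(\mathbb R^n)$ with
$$\|\tilde u-u\|_{W^{1,p}}+\|\gamma A(\nabla\tilde u)-\gamma A(\nabla u)\|_{L^{p'}(G_+)}\le\varepsilon.\tag{10}$$
Apply Lemma 7 with this $q$ and with $g=\tilde u|_S$.

**Step 2: gluing.** Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\chi_\tau=\chi(\tau(r-1))$ and
$$\Phi^0=\tilde u+\chi_\tau(U+w^0-\tilde u),\qquad \Phi^\pm=\Phi^0\pm\chi_\tau z.$$
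These functions are smooth near $\overline G$, and $\Phi^\pm=U+w^\pm$ on $G\cap B$.

In the layer $\Sigma_\tau\setminus B$ we have $U=O(L/\tau)$ and $\nabla U=O(L)$. With property 4 this gives
$$\|\Phi^0-\tilde u\|_{W^{1,p}(G_+)}+\|\chi_\tau z\|_{W^{1,p}(G_+)}=O(L\tau^{-1/p})=o(1).\tag{11}$$

We claim that, for large $\tau$,
$$\pm\int_G\gamma A(\nabla\Phi^\pm)\cdot\nabla\varphi\ \ge\ -3\varepsilon\|\varphi\|\qquad\text{for all }0\le\varphi\in W_0^{1,p}(G).\tag{12}$$
Note that the norm on the right involves only $G_+$. By density we may take $0\le\varphi\in C_c^\infty(G)$. The integral in (12) equals
$$\int_{G_+}\gamma A(\nabla\Phi^\pm)\cdot\nabla\varphi+\int_BA(\nabla U)\cdot\nabla\varphi+\int_BJ^\pm\cdot\nabla\varphi .$$

By (9)–(11), the first term differs from $-\int_Sbq\varphi$ by at most $(2\varepsilon+o(1))\|\varphi\|$.

For the second term, put $\psi=\chi((r-1)/d)$. Since $\Delta_pU=0$, this term equals $-\int_{G_+}A(\nabla U)\cdot\nabla(\psi\varphi)$. It is $o(1)\|\varphi\|$, because $\int_{\Sigma\setminus B}\rho^p=O(L^p/\tau)$.

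For the third term, integration by parts and properties 1 and 2 give
$$\pm\int_BJ^\pm\cdot\nabla\varphi\ \ge\ \pm\int_S\varphi\,J^\pm\cdot e_r\ \ge\ \pm\int_Sb_\tau q\varphi-o(1)\|\varphi\|.$$
Weak-$*$ convergence and compactness of the trace give $|\int_S(b_\tau-b)q\varphi|\le o(1)\|\varphi\|$, uniformly in $\varphi$. Adding the three estimates proves (12).

**Step 3: the exact solution.** Fix $\tau$ so large that (12) holds, the left side of (11) is at most $\varepsilon$, and $\chi_\tau z\ge-\varepsilon$ on $G$. Extend $\Phi^0$ from $\overline G$ to a function in $C_c^\infty(\mathbb R^n)$. Let $v\in\Phi^0+W_0^{1,p}(G)$ be the solution in $G$, and put
$$\varphi^\pm=\big(\pm(v-\Phi^\pm)-\varepsilon\big)_+ .$$
Since $0\le\varphi^\pm\le|v-\Phi^0|$, we have $\varphi^\pm\in W_0^{1,p}(G)$. Test the equation for $v$ with $\pm\varphi^\pm$ and subtract (12). This gives
$$\int_G\gamma\big(A(\nabla\Phi^\pm\pm\nabla\varphi^\pm)-A(\nabla\Phi^\pm)\big)\cdot(\pm\nabla\varphi^\pm)\le3\varepsilon\|\varphi^\pm\|.$$
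The integrand is nonnegative, so we may restrict the integral to $G_+$. By (10) and (11), $\|\nabla\Phi^\pm\|_{L^p(G_+)}$ is bounded independently of $\varepsilon$. Hence (F1) gives $\|\varphi^\pm\|\to0$ as $\varepsilon\to0$. Finally,
$$|v-\Phi^0|\le\varphi^++\varphi^-+|\chi_\tau z|+\varepsilon\quad\text{on }G_+ .$$
Together with (10) and (11), this shows that $v\to u$ in $L^p(G_+)$ as $\varepsilon\to0$. ∎

## 4. Proof of Theorem 5

Put $|u|_K=\sup_K|u|+\|\nabla u\|_{L^p(K)}$. Fix an open set $V$ with $K\subset V\Subset\mathcal O$. We first approximate by solutions in $V$.

For a compact set $H\subset\mathcal O\setminus K$, let $\mathcal S(H)$ be the set of functions in $W^{1,p}(\mathbb R^n)$ that are solutions in $V\setminus H$. Let $\mathcal R(H)$ be its closure under $|\cdot|_K$ among the solutions defined near $K$.

Call a compact set $Y\subset\mathcal O\setminus K$ *removable* if $\mathcal R(H\cup Y)\subset\mathcal R(H)$ for every $H$. Compact subsets and finite unions of removable sets are removable. Call a point *good* if it has a removable compact neighbourhood. The good points form an open set, and every compact set of good points is removable. All points of $\mathcal O\setminus\overline V$ are good.

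Proposition 6, applied with $G=V\setminus(H\cup Y)$, and (F2) give the following rule.

> **(R)** Let $Y$ be removable, and let $B\Subset\mathcal O\setminus K$ be a ball. If the interior of $Y$ contains a closed diameter of $B$, and $\gamma$ is constant on $B\setminus Y$, then $\overline B$ is removable.

**Step 1.** *Let $W\subset\mathcal O\setminus K$ be connected and open, with $\gamma$ constant on $W$. If one point of $W$ is good, then all are.*

Join a given point of $W$ to the good point by a polygonal path in $W$ of length $l>0$. Choose points $a_0,\dots,a_N$ along it, from the given point to the good one, with $|a_{j+1}-a_j|\le l/N$. Let $B_j$ be the ball with centre $a_j$ and radius
$$R_j=\frac lN\sqrt{2j+1}.$$
The largest radius tends to $0$ as $N\to\infty$. So for large $N$, every $\overline B_j$ lies in $W$, and $\overline B_N$ is removable.

A closed diameter of $B_j$ orthogonal to $a_{j+1}-a_j$ lies in $B_{j+1}$, because $R_j^2+(l/N)^2<R_{j+1}^2$. By (R) and downward induction, $\overline B_0$ is removable.

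In Steps 2 and 3, $Z\Subset\mathcal O\setminus K$ is a cylinder split by a Lipschitz graph into parts $Z_1,Z_2$, on each of which $\gamma$ is constant.

**Step 2.** *If all points of $Z_2$ are good, then every compact set $Y\subset Z\cap\overline{Z_2}$ is removable.*

Let $v\in\mathcal S(H\cup Y)$ and $G=V\setminus H$. Define $F(\varphi)=\int_G\gamma A(\nabla v)\cdot\nabla\varphi$ on $W_0^{1,p}(G)$.

Suppose that $\varphi\in W_0^{1,p}(G)$, extended by zero, vanishes a.e. in $Z_2$. Take $\psi\in C_c^\infty(Z)$ equal to $1$ near $Y$. Then $(1-\psi)\varphi$ vanishes near $Y$. Small translates of $\psi\varphi$ along the axis of the cylinder, towards $Z_1$, have compact support in $Z_1$. Hence $\varphi\in W_0^{1,p}(\mathbb R^n\setminus Y)$. By (F3), $\varphi\in W_0^{1,p}(G\setminus Y)$, and so $F(\varphi)=0$.

By Hahn–Banach and reflexivity, there are $g_j\in C_c^\infty(Z_2)$ with $g_j\to F$ in $W^{-1,p'}(G)$. Solve
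$$-\operatorname{div}(\gamma A(\nabla v_j))=g_j\ \text{ in }G,\qquad v_j-v\in W_0^{1,p}(G).$$
By (F1), $v_j\to v$ in $W^{1,p}$. By (F2), applied in $G\setminus\overline Z$, we get $|v_j-v|_K\to0$. Since $\operatorname{supp}g_j$ is removable, $v_j\in\mathcal R(H)$. Thus $v\in\mathcal R(H)$.

**Step 3.** *If one point of $Z$ is good, then all are.*

By openness and Step 1, we may assume that all points of $Z_2$ are good. Near a point where the graph is differentiable, choose a small ball $B\Subset Z$ that meets $Z_1$ and has a closed diameter in $Z_2$. For example, put its centre on the $Z_2$ side, half a radius from the tangent plane, and take a diameter parallel to that plane.

Let $B'\Subset Z$ be a slightly larger concentric ball. By Step 2, $Y=\overline{B'}\cap\overline{Z_2}$ is removable. Since $B\setminus Y\subset Z_1$, rule (R) shows that $\overline B$ is removable. So $Z_1$ contains a good point, and by Step 1 all its points are good. Applying Step 2 to both sides shows that every compact subset of $Z$ is removable.

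**Conclusion.** By Step 3, the set of good points is open and closed in $\mathcal O\setminus K$. By hypothesis, every component of $\mathcal O\setminus K$ meets $\mathcal O\setminus\overline V$. Hence every point of $\mathcal O\setminus K$ is good.

After multiplication by a cutoff equal to $1$ near $K$, the given solution $u$ belongs to $\mathcal S(H)$ for some compact $H\subset\mathcal O\setminus K$. This $H$ is removable, so $u\in\mathcal R(\emptyset)$. Thus $u$ can be approximated by solutions in $V$.

To pass to $\mathcal O$, use the exhaustion
$$K_m=\{x\in\mathcal O:\ |x|\le m,\ \operatorname{dist}(x,\mathbb R^n\setminus\mathcal O)\ge1/m\}.$$
No component of $\mathcal O\setminus K_m$ is relatively compact in $\mathcal O$. Given $\varepsilon>0$, choose $m_0\ge1$ with $K\subset K_{m_0}$. What we have proved gives solutions $v_m$ near $K_m$, for $m\ge m_0$, with
$$|v_{m_0}-u|_K<\varepsilon,\qquad |v_{m+1}-v_m|_{K_m}<2^{-m}\varepsilon.$$
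They converge locally uniformly and in $W^{1,p}_{\rm loc}(\mathcal O)$ to a solution $v$ in $\mathcal O$, and $|v-u|_K\le2\varepsilon$. ∎

## 5. Proof of Theorem 1

Let $Q^*(x,\cdot)$ denote the convex conjugate of $Q(x,\cdot)$. It is nonnegative, vanishes at $0$, and is jointly measurable [17, Ch. 14]. Put
$$I(f,J)=\int_\Omega\big[Q_1(x,\nabla f)+Q_2^*(x,J)-J\cdot\nabla f\big]\,dx .$$
Let $f$ and $J$ be smooth and compactly supported, with $\operatorname{div}J=0$ in $\Omega$ and $I(f,J)<\infty$. For $v\in f+W_0^{1,1}(\Omega)$, Young's inequality gives
$$\int_\Omega Q_2(x,\nabla v)\ge\int_\Omega\big[J\cdot\nabla v-Q_2^*(x,J)\big]=\int_\Omega\big[J\cdot\nabla f-Q_2^*(x,J)\big].$$
Also $E_{Q_1}(f)\le\int_\Omega Q_1(x,\nabla f)<\infty$. Hence
$$E_{Q_2}(f)-E_{Q_1}(f)\ge-I(f,J).\tag{13}$$
Case (a) therefore follows from the next lemma.

**Lemma 8.** *Under (a), there are $f\in C_c^\infty(\mathcal O)$ and $J\in C_c^\infty(\mathcal O;\mathbb R^n)$ with $\operatorname{div}J=0$ in $\Omega$ and $I(f,J)<0$.*

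*Proof.* Put $Q_\gamma=\gamma|\xi|^p/p$. In $O$ we have $0\le Q_1\le Q_\gamma$ and $0\le Q_2^*\le Q_\gamma^*$. So $Q_1$ and $Q_2^*$ are finite there, and hence continuous in the second variable. Define
$$\begin{aligned}\mathcal D(x,\xi)&=\gamma|\xi|^p-Q_1(x,\xi)-Q_2^*(x,\gamma A(\xi))\\&=(Q_\gamma-Q_1)(x,\xi)+(Q_\gamma^*-Q_2^*)(x,\gamma A(\xi))\ \ge0 .\end{aligned}$$
By the Fenchel–Moreau theorem, $\mathcal D(x,\cdot)\equiv0$ only if $Q_1(x,\cdot)=Q_2(x,\cdot)$. By continuity in $\xi$, there is therefore a rational vector $\xi_0$ such that $\{\mathcal D(\cdot,\xi_0)>0\}$ has positive measure. Choose a density point $x_0\in O$ of this set near which $\gamma$ is constant.

*Geometry.* Thicken a smooth simple arc in $\mathcal O$ from $x_0$ to a point outside $\overline\Omega$. This gives a smooth domain $W\Subset\mathcal O$ containing $x_0$, whose boundary is connected and not contained in $\overline\Omega$. Let $P$ be an open ball centred on $\partial W$ with $\overline P\cap\overline\Omega=\emptyset$.

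Let $N\Subset\mathcal O$ be a tubular neighbourhood of $\partial W$, so thin that $x_0\notin\overline N$ and both components of $\mathbb R^n\setminus\overline N$ meet $P$. Let $B_0\Subset(O\cap W)\setminus\overline N$ be a small ball about $x_0$, near whose closure $\gamma$ is constant. The compact set
$$K=(\overline N\setminus P)\cup\overline{B_0}$$
has connected complement in $\mathbb R^n$, so it satisfies the hypothesis of Theorem 5. Hence there are solutions $u_j$ in $\mathcal O$ that converge, in $|\cdot|_K$, to $\xi_0\cdot x$ on $\overline{B_0}$ and to $0$ on $\overline N\setminus P$. Put $J_j=\gamma A(\nabla u_j)$.

*Cutting off.* Take $\zeta\in C_c^\infty(W\cup N)$ with $\zeta=1$ on $W\setminus N$. Let $g_j=\nabla\zeta\cdot J_j$ on $N\setminus P$. On $N\cap P$, let $g_j$ be the constant that makes $\int_Ng_j=0$. Then $g_j\to0$ in $L^{p'}(N)$.

Bogovskii's theorem [18, §III.3] says that, on a bounded Lipschitz domain, the divergence has a bounded right inverse from mean-zero $L^{p'}$ to $W_0^{1,p'}$. So there are $Y_j\to0$ in $W_0^{1,p'}(N;\mathbb R^n)$ with $\operatorname{div}Y_j=g_j$. Put
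$$f_j=\zeta u_j,\qquad \tilde J_j=\zeta J_j-Y_j .$$
Both have compact support in $\mathcal O$, and $\operatorname{div}\tilde J_j=0$ outside $\overline P$.

*Estimating $I(f_j,\tilde J_j)$.* The integrand vanishes outside $W\cup N$. Its integral over $\Omega\cap N$ tends to $0$, because there $\nabla f_j\to0$ in $L^p$ and $\tilde J_j\to0$ in $L^{p'}$. On $(\Omega\cap W)\setminus N$ it equals $-\mathcal D(x,\nabla u_j)\le0$. Along a subsequence, $\nabla u_j\to\xi_0$ a.e. in $B_0$. Fatou's lemma then gives
$$\limsup_jI(f_j,\tilde J_j)\le-\int_{B_0}\mathcal D(x,\xi_0)\,dx<0 .$$

Fix $j$ with $I(f_j,\tilde J_j)<0$ and mollify the pair. For a small mollification radius, the supports stay in $\mathcal O$ and the divergence still vanishes in $\Omega$. The bounds on $Q_1$ and $Q_2^*$ make $I$ continuous in $W^{1,p}\times L^{p'}$ on pairs supported in a fixed compact subset of $\mathcal O$. So $I$ stays negative. ∎

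**Case (b).** Replace $\beta_2$ by $\min(\beta_2,\gamma+1)$. Apply Lemma 8 to the materials equal to $\beta_i|\xi|^p/p$ in $O$ and to $0$ elsewhere. This gives $f,J$ with
$$I_*:=\int_O\Big[\frac{\beta_1|\nabla f|^p}p+\frac{\beta_2^{1-p'}|J|^{p'}}{p'}-J\cdot\nabla f\Big]<0 .$$

We use two elementary bounds, for $b,R>0$.

* If $Q_2(x,\xi)\ge b|\xi|^p/p$ for $|\xi|\ge R$, then $Q_2^*(x,Y)\le b^{1-p'}|Y|^{p'}/p'+bR^p/p$ for all $Y$.
* If $Q_2(x,\xi)\ge b|\xi|^p/p$ for $|\xi|\le R$, convexity gives $Q_2(x,\xi)\ge bR^{p-1}|\xi|/p$ for $|\xi|\ge R$. Hence $Q_2^*(x,Y)\le b^{1-p'}|Y|^{p'}/p'$ for $|Y|\le bR^{p-1}/p$.

Use the first if $s_*=\infty$ and the second if $s_*=0$. Letting $b\uparrow\beta_2(x)$, we get, for a.e. $x\in O$,
$$\limsup_{\lambda\to s_*}\lambda^{-p}Q_2^*(x,\lambda^{p-1}J)\le\beta_2^{1-p'}|J|^{p'}/p'.$$
The choice $b=pc$ bounds the functions on the left uniformly, for $\lambda$ near $s_*$.

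By hypothesis, $\limsup_{\lambda\to s_*}\lambda^{-p}Q_1(x,\lambda\nabla f)\le\beta_1|\nabla f|^p/p$. These functions are also uniformly bounded. When $s_*=\infty$, this uses the bound $Q_1\le C\max(R,|\xi|)^p$ for a fixed $R$, which follows from convexity.

The reverse Fatou lemma now gives
$$\limsup_{\lambda\to s_*}\lambda^{-p}I(\lambda f,\lambda^{p-1}J)\le I_*<0 .$$
By (13), $E_{Q_1}(\lambda f)<E_{Q_2}(\lambda f)$ for all $\lambda>0$ near $s_*$. ∎

## 6. Proofs of the corollaries

Since $\Omega$ is Lipschitz, every neighbourhood of a point of $\Gamma$ meets $\mathbb R^n\setminus\overline\Omega$.

**Corollary 2.** The first implication is monotonicity. Suppose $T\not\subset D^\bullet$. Then some path in $(\Omega\cup\Gamma)\setminus D$ joins $\Gamma$ to a point of $T$. Let $\mathcal O$ be a connected open neighbourhood of this path that avoids $D$ and $\partial\Omega\setminus\Gamma$.

In $\mathcal O\cap\Omega$, the material of $E^D$ is $Q_b$. The material of $E^T$ is $Q_a$ on the nonempty open set $T\cap\mathcal O$, and $Q_b$ on the rest of $\mathcal O\cap\Omega$. Theorem 1(a) or (b), with $\gamma=1$, gives $f\in C_c^\infty(\mathcal O)$ with $E^D(f)<E^T(f)$. So $E^T\le_\Gamma E^D$ fails. For $Q_a\le Q_b$, exchange the roles of the two materials. ∎

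**Corollary 3.** If $D\subset C$, both inequalities follow from monotonicity. Otherwise, some path in $(\Omega\cup\Gamma)\setminus C$ joins $\Gamma$ to $D$. Its first point $z$ in $D$ belongs to $\partial D^\bullet$. Choose a ball $B\subset\Omega\setminus C$ about $z$ in which $Q-Q_0$ has one sign. By minimality of $D$, we have $Q(x,\cdot)\neq Q_0$ on a subset of $B$ of positive measure.

Take an initial segment of the path that ends inside $B$, before $z$. Let $\mathcal O$ be the union of $B$ and a connected open neighbourhood of this segment that avoids $C\cup D\cup(\partial\Omega\setminus\Gamma)$. Both test materials equal $Q_0$ in $\mathcal O\cap\Omega$. According to the sign, Theorem 1(a) contradicts either $E_Q\le_\Gamma E^{C,\infty}$ or $E^{C,0}\le_\Gamma E_Q$. ∎

**Corollary 4.** Let $\Pi$ be the union of the hyperplanes of both arrangements, and let $\Pi_2$ be the set of points lying on two distinct hyperplanes. Choose a ball $P$ centred on $\Gamma$ and disjoint from $\Pi_2$, such that $P\cap\partial\Omega\subset\Gamma$ and $P\cap\Omega$ lies in one cell. If $\Gamma\not\subset\Pi$, centre it off $\Pi$. Otherwise centre it at a point of $\Gamma\setminus\Pi_2$, near which $\partial\Omega$ is flat.

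Let $\Omega^\pm=\{x\in\Omega\setminus\Pi:\pm(\gamma_2-\gamma_1)>0\}$, and suppose that their union is nonempty. If $P$ meets it, put $\mathcal O=P$.

Otherwise, follow a path in the connected set $\Omega\setminus\Pi_2$ from $P\cap\Omega$ to its first point $z$ in $\overline{\Omega^+\cup\Omega^-}$. A small ball $B$ about $z$ meets at most two cells. It cannot meet both $\Omega^+$ and $\Omega^-$, since $z$ would then be an interior point of that closure. Let $\mathcal O$ be the union of $P$, $B$ and a thin neighbourhood of an initial segment of the path that ends in $B$ before $z$.

In both cases, $\gamma_1$ is piecewise constant in $\mathcal O$, and $\mathcal O$ meets exactly one of $\Omega^+,\Omega^-$. Theorem 1(a) with $\gamma=\gamma_1$ contradicts the equality of the energies. ∎

**Scope.** The results are qualitative: we give no bound on the size of the separating voltage. We do not treat a background weight $\gamma$ that varies continuously along the access set $\mathcal O$.
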